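\documentclass[preprint,pre,aps,amsfonts,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\E}{{\cal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stmt}[2]{\par\bigskip\noindent{\bf #1.} {\it #2}\par\bigskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\begin{document}
\title{Gain Doubling and Wavefront Reversal in a Linear Amplifier Model: Typical Solutions of the Schr\"odinger Equation Driven by the Square of a Gaussian Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The equation $\partial_t\E-\frac i2\Delta\E=\lambda|S|^2\E$, with $S$ a Gaussian sum of beamlets on a torus of side $\ell$, is the standard linear model for the stimulated backscattering of a speckled laser beam. Its moments diverge when the amplifier is long. We determine what a typical solution does at small coupling, in every dimension. The gain $t^{-1}\ln\|\E(t)\|$ is close to $2\lambda$ if the laser and the scattered wave diffract at the same rate, and close to $\lambda$ otherwise. This holds at fixed coupling as the width and the length tend to infinity, the lower bound excluding an exponentially small fraction of the values of $\lambda$. If $\lambda$ is smaller than a fixed negative power of $\ln\ell$, no value is excluded, and in the matched case we prove that $\E$ becomes the complex conjugate of $S$ times a slowly varying envelope. This establishes, for the linear model, the mechanism of optical phase conjugation proposed by Zel'dovich {\it et al.} in 1972. The proof uses a noncommutative Khintchine inequality, a multiscale bound in phase space, and subharmonicity in the complex coupling.
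\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
We study the typical behavior of a linear amplifier whose gain is the intensity of a Gaussian speckle field. The model goes back to Akhmanov, D'yakov, and Pavlov \cite{ADP} and to Rose and DuBois \cite{RD}. It reads
\begin{equation}\label{model}
\left\lbrace\begin{array}{l}
\partial_t\E(x,t)-\frac{i}{2}\Delta\E(x,t)=\lambda|S(x,t)|^2\E(x,t),\\
t\ge 0,\ x\in\Lambda,\ {\rm and}\ \E(x,0)=1.
\end{array}\right.
\end{equation}
Here $t$ is the distance along the amplifier, $\Lambda$ is its cross section, $\E$ is the backscattered wave, and $S$ is the laser field, with mean intensity $\langle|S|^2\rangle=1$.

Mathematical work on (\ref{model}) has centered on the divergence of its moments. After the study of the diffusive analogue in \cite{ADLM} and of a special diffractive case in \cite{ML}, Mounaix, Collet, and Lebowitz \cite{MCL} found that the $q$-th moment diverges beyond $\lambda=(q\mu_{x,t})^{-1}$. The number $\mu_{x,t}$ is the supremum, over paths, of the top eigenvalue of the covariance of $S$ along the path. Later papers added a random potential \cite{MC}, described by an instanton analysis the rare fields that cause the divergence \cite{M23}, and related it to intermittency in the diffusive case \cite{M26}. These thresholds tend to zero as $t\to\infty$. They do not tell how much a long amplifier amplifies in a given realization, or what wave comes out of it.

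Nonlinear optics predicts a striking answer. Zel'dovich {\it et al.} \cite{ZPRF} observed that Brillouin backscattering reverses the wavefront of a speckled beam. The accepted explanation is that the conjugate wave $S^\ast$ has gain $2\lambda$, while waves uncorrelated with it have gain $\lambda$, so that the amplifier selects $S^\ast$ from its input. This was developed through expansions in waveguide modes \cite{Sid,Hel} and through the theory of the ``specklon'' \cite{ZPS}. The same doubling is used to estimate backscatter in laser fusion \cite{Wil}. These theories drop the nonresonant terms or estimate them perturbatively, and we know of no proof that the solution to (\ref{model}) behaves as they predict. There are two obstacles. A wave might gain more than $2\lambda$ by following the hot spots of $S$, which are arbitrarily intense in a large system. It might also gain less, through destructive interference.

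In this paper we prove the prediction. Theorem 1 gives the gain, $2\lambda$ or $\lambda$ to leading order according as the diffraction of $S$ is or is not matched to that of $\E$. It applies at fixed small coupling, for all but a very small set of values of $\lambda$, when the size of the system tends to infinity. Theorem 2 gives the reversal of the wavefront, when $\lambda$ is logarithmically small in the width. The argument has three parts:
\bigskip

(i) we show that $|S|^2$, averaged along the free evolution, is close {\it in operator norm} to the identity plus, in the matched case, an exchange term of norm close to one;
\bigskip

(ii) we show that the rare regions where (i) fails cannot raise the gain appreciably. This uses Gaussian concentration at all scales, and what makes it work is the sublinear growth of $\mu_{x,t}$;
\bigskip

(iii) we make $\lambda$ complex. A mean of the gain over a half circle is monotone in the radius, and this carries a lower bound from very small couplings, where interference can be controlled, to fixed ones.
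\bigskip

Section \ref{sec2} specifies the model. Part (i) is carried out in Section \ref{sec3}, and parts (ii) and (iii) in Section \ref{sec4} and the two appendices. The gain is determined in Section \ref{sec5} and the output wave in Section \ref{sec6}. None of the results on moments quoted above is used in the proofs.

\section{Model and definitions}\label{sec2}
Let $d\ge1$ and $\Lambda=(\R/\ell\Z)^d$. The norm of $L^2(\Lambda)$ is normalized by $\|1\|=1$, and scalar products $(\cdot,\cdot)$ are antilinear on the left. We write $\psi=S^\ast$ for the conjugate of the laser field and take
\begin{equation}\label{field}
\psi(x,\tau)=\sum_k\sigma_ks_k\,\ee^{i(k\cdot x-\beta|k|^2\tau/2)},\qquad k\in(2\pi/\ell)\Z^d,\quad |k|\le1 .
\end{equation}
The $s_k$ are independent standard complex Gaussian r.v., $\beta>0$ is fixed, and the weights $\sigma_k\ge0$ satisfy
\begin{equation}\label{weights}
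\sum_k\sigma_k^2=1,\qquad \sigma_k^2\le C_0\ell^{-d},\qquad \sigma_0^2\ge C_0^{-1}\ell^{-d}.
\end{equation}
Equal weights are an example. This is the smoothed beam of \cite{MCL}, with $\beta=2ma$ in their notation; a mass $m>0$ has been set to one by rescaling $t$. The {\it matched} case is $\beta=1$, in which $\psi$ solves (\ref{model}) with $\lambda=0$, apart from the initial condition. It describes Brillouin backscattering, where the two waves have practically the same wavelength. Put
$$
g=2\ \ {\rm if}\ \beta=1,\qquad g=1\ \ {\rm if}\ \beta\ne1 .
$$

We are interested in two quantities. The {\it gain} of an amplifier of length $t$ is
\begin{equation}\label{gain}
\Gamma(\lambda)=t^{-1}\ln\|\E(t)\| .
\end{equation}
For $\eta>0$, the {\it fidelity} $F_\eta(\tau)\in[0,1]$ is the squared norm of the orthogonal projection of $\E(\tau)/\|\E(\tau)\|$ on the space
\begin{equation}\label{conj}
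\lbrace fS^\ast(\cdot,\tau):\ f\ \mbox{has only frequencies}\ |p|\le\eta\lambda\rbrace .
\end{equation}
The envelope $f$ varies on the scale $(\eta\lambda)^{-1}$, whereas a speckle has size one. If $\eta\lambda\ell<2\pi$, it is a constant.

We fix an arbitrary $A\ge6$ and let $\ell\to\infty$ with $t=t(\ell)\le\ell^A$. ``With high probability'' (w.h.p.) means with probability tending to one. Constants $C,c>0$ depend only on $d,\beta,C_0,A$, and $\ell$ is always taken large enough. Counting lattice points gives, for every slab $\Sigma\subset\R^d$ of width $h\ge1/\ell$,
\begin{equation}\label{slab}
\sum_{k\in\Sigma}\sigma_k^2\le Ch .
\end{equation}

Let $D=-i\nabla$ and $U_0(\tau)=\ee^{i\tau\Delta/2}$. Then $u(\tau)=U_0(-\tau)\E(\tau)$ solves
\begin{equation}\label{inter}
\dot u=\lambda W(\tau)u,\qquad W(\tau)=U_0(-\tau)|\psi(\tau)|^2U_0(\tau)\ge0 .
\end{equation}
We also use this equation for complex $\lambda$. The norm of $u$ is constant in $\tau$ if $\re\lambda=0$ and nondecreasing if $\re\lambda>0$.

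\section{Averaged form of $\bm{|S|^2}$}\label{sec3}
\subsection{Heuristics}
If $\psi$ and $\E$ were jointly Gaussian, the linear part of the product $|\psi|^2\E$ would be
$$
\langle|\psi|^2\rangle\,\E+\psi\,\langle\psi^\ast\E\rangle .
$$
The first term gives the gain $\lambda$. The second, or exchange, term doubles it when $\E\propto\psi$. It can act over a long distance only if diffraction preserves the correlation between the two waves, which requires $\beta=1$. Of course $\E$ is not Gaussian, and it depends on $\psi$ in a complicated way. We therefore replace the ensemble average by a local spatial average and prove an estimate that holds for all waves at once.

\subsection{The averaged operator}
In this section operators act on $L^2(\Lambda)$ or on $L^2(\R^d)$, and $\Pi$ is a deterministic self-adjoint contraction with ${\rm tr}\,\Pi^2<\infty$. We use the noncommutative Khintchine inequality of Lust-Piquard and Pisier (\cite{Pis}, Section 9.8). If $\|\cdot\|_q$ is the Schatten norm with $q\ge2$, it states that
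$$
\Big\langle\Big\|\sum_as_aZ_a\Big\|_q^q\Big\rangle^{1/q}\le C\sqrt q\,\max\big(\|{\rm row}(Z_a)\|_q,\|{\rm col}(Z_a)\|_q\big),
$$
where the operators $Z_a$ are arranged in a block row or a block column. Its iteration is due to Haagerup and Pisier \cite{HP}; see \cite{BLNH} for a systematic account and \cite{DNY,BDH} for related uses in Schr\"odinger equations.

\stmt{Lemma 1}{Let $Z=\sum_{a,b}\sigma_a\sigma_bs_as_b^\ast\,\ee^{i(a-b)\cdot x}c_{ab}(D)$ with $|c_{ab}|\le1$. Suppose that, for every $\zeta\in\R^d$,
\begin{equation}\label{four}
\sum_{a,b}\sigma_a^2\sigma_b^2|c_{ab}(\xi)|^2\le v^2
\end{equation}
under each of the four substitutions $\xi=\zeta,\ \zeta-a+b,\ \zeta+b,\ \zeta-a$. Then, for $q\ge2$,
$$
\PP\big(\|\Pi(Z-\langle Z\rangle)\Pi\|>Cqv\big)\le\ee^{-q}v^{-2}\,{\rm tr}\,\Pi^2 .
$$}

\pf Write $Z=\sum s_as_b^\ast Z_{ab}$. By Jensen's inequality, replacing $\langle Z\rangle$ by an independent copy of $Z$, built from variables $\tilde s$, can only increase the $q$-th moment of the Schatten norm. The vectors $s^\pm=(s\pm\tilde s)/\sqrt2$ are independent, and
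$$
s_as_b^\ast-\tilde s_a\tilde s_b^\ast=s_a^+s_b^{-\ast}+s_a^-s_b^{+\ast}.
$$
Two applications of the Khintchine inequality thus bound $\langle\|\Pi(Z-\langle Z\rangle)\Pi\|_q^q\rangle^{1/q}$ by $Cq$ times the largest Schatten norm of four block matrices. Their entries are $\Pi Z_{ab}\Pi$, and each of $a,b$ is either a row index or a column index.

Each matrix has squared Hilbert--Schmidt norm at most ${\rm tr}\,\Pi^2$. Its operator norm is at most $v$, as we now check with $\Pi$ removed. If $a$ and $b$ are both row indices, or both column indices, this is (\ref{four}) with the first or the second substitution. If $a$ is a row index and $b$ a column index, the matrix sends $(f_b)$ to $(h_a)$ with
$$
\hat h_a(\zeta+a)=\sum_b\sigma_a\sigma_bc_{ab}(\zeta+b)\hat f_b(\zeta+b).
$$
For each $\zeta$ this is a scalar matrix of Hilbert--Schmidt norm at most $v$. The last case is the same, with $\hat h_b(\zeta-b)=\sum_a\sigma_a\sigma_bc_{ab}(\zeta-a)\hat f_a(\zeta-a)$. The $q$-th powers of the four Schatten norms are therefore at most $v^{q-2}{\rm tr}\,\Pi^2$, and Markov's inequality completes the proof of Lemma 1.
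\bigskip

Let $T$ be large, with $T\le\ell$, and put $\eps=T^{-1/32}$. A bar denotes the time average over an interval of length $T$. Let $K$ be the Fourier multiplier $K(p)=\prod_i(1-T^{1/8}|p_i|)_+$, and define
$$
J(\tau)=U_0(-\tau)\psi(\tau)K^{1/2},\qquad X=JJ^\dag,\qquad
\Theta(\tau,p)=\sum_k\sigma_k^2\ee^{-i\tau(k\cdot p+|p|^2/2)} .
$$
The operator $J$ turns an envelope into a conjugate wave, and $X$ is the exchange term.

\stmt{Lemma 2}{For a given interval and given $\tau,\tau'$, the following bounds hold outside an event of probability $C\ee^{-c/\eps}\,{\rm tr}\,\Pi^2$:

(i) $\|\Pi\overline W\Pi\|\le g+\eps$;

(ii) if $\beta=1$, $\|\Pi(\overline W-1-\overline X)\Pi\|\le\eps$;

(iii) if $\beta=1$, $\|\Pi[J(\tau)^\dag J(\tau')-K\Theta(\tau-\tau',D)]\Pi\|\le\eps$.}

\pf We check (\ref{four}) with $v^2=CT^{-1/8}$ for each operator that occurs. Lemma 1 with $q=c/\eps$ then bounds its compressed fluctuation by $\eps/4$.

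The operator $\overline W$ has mean $1$ and coefficients $c_{ab}=\overline{\ee^{i\tau\Omega}}$, where
\begin{equation}\label{phase}
\Omega=\kappa\cdot\big(\xi-\beta b+\tfrac12(1-\beta)\kappa\big),\qquad\kappa=a-b .
\end{equation}
Thus $|c_{ab}|\le\min(1,2/T|\Omega|)$. Under the four substitutions, $\Omega=\kappa\cdot(\zeta'+\beta'b)$, where $\zeta'$ depends only on $\zeta$ and $\kappa$, and $\beta'$ equals $-\beta$, $-\beta$, $1-\beta$, and $-1-\beta$ respectively. Suppose $\beta'\ne0$. By (\ref{slab}), the terms with $|\kappa|\le T^{-1/4}$ contribute at most $CT^{-1/4}$. For any other $\kappa$, one has $|\Omega|\ge T^{-1/2}$ unless $b$ lies in a slab of width $CT^{-1/4}$. Using $\sigma_a^2\le C_0\ell^{-d}$ and summing over $b$ and then $\kappa$, one bounds the sum (\ref{four}) by $CT^{-1/4}$. This proves (i) for $\beta\ne1$.

For $\beta=1$ the third substitution is resonant, and we consider $\overline W-\overline X$ instead. Its coefficients have the extra factor $1-K(\xi-b)$. For $\xi=\zeta+b$ this factor is $1-K(\zeta)$, and $\Omega=(a-b)\cdot\zeta$. If $|\zeta|\le T^{-1/4}$, the factor is $O(T^{-1/8})$. Otherwise $|\Omega|\ge T^{-1/2}$ unless $a-b$ lies in a slab of width $2T^{-1/4}$. So (\ref{four}) holds. Moreover, $\langle X\rangle=\sum_b\sigma_b^2K(D-b)$ has norm $O(T^{-1/8})$. Hence (ii) holds, even with $\eps/2$.

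The convolution kernel of $K$ is even and nonnegative. The Schwarz inequality therefore gives $(\psi^\ast f,K\psi^\ast f)\le(f,[K|\psi|^2]f)$. This means $X\le W_K$, where $W_K$ is defined as $W$ with the function $K|\psi|^2$ in place of $|\psi|^2$. The operator $\overline{W_K}$ has mean $1$, and its coefficients vanish unless $|a-b|\le CT^{-1/8}$. Thus (\ref{four}) holds and $\|\Pi\overline X\Pi\|\le1+\eps/4$, which gives (i) for $\beta=1$.

Finally, the coefficients of $J(\tau)^\dag J(\tau')$ also vanish unless $|a-b|\le CT^{-1/8}$, and its mean is $K\Theta(\tau-\tau',D)$. This gives (iii) and completes the proof of Lemma 2.

\section{Controlling the growth of $\bm{\|\E(t)\|}$}\label{sec4}
We pass from averages to evolutions as follows. Let $V(\tau)$ be bounded operators on an interval of length $T$, with $|\lambda|\int\|V\|d\tau\le b\le1$. By the Dyson series, the propagator ${\cal U}$ of $\dot u=\lambda Vu$ across the interval satisfies
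\begin{equation}\label{step}
{\cal U}=1+\lambda T\overline V+O(b^2),\qquad
\|{\cal U}\|\le\exp\big(T\|\overline V\|\,\re\lambda+Cb^2\big).
\end{equation}
The second bound holds for $V\ge0$ and $\re\lambda\ge0$.

\subsection{Logarithmically small coupling}
In this subsection and in Section \ref{sec6} we take
\begin{equation}\label{param}
N=\ln\ell,\qquad\eps=N^{-2A-2},\qquad T=\eps^{-32},\qquad B=66A+71 .
\end{equation}
Then $|\lambda|TN^5\le4\eps$ whenever $|\lambda|\le4N^{-B}$.

\stmt{Lemma 3}{Let $t\le\ell^A$. There is an event ${\cal G}$ of high probability such that, for every $\lambda$ with $\re\lambda\ge0$ and $|\lambda|\le4N^{-B}$,

(i) on ${\cal G}$, $\ \ln\|\E(t)\|\le(g\,\re\lambda+C\eps|\lambda|)t+C\eps$;

(ii) if $\beta=1$ and $|\lambda|t\le N^A$,
$$
\PP\big({\cal G}\ {\rm and}\ \ln\|\E(t)\|<2t\,\re\lambda-(d+1)N\big)\le C\ell^{-d}.
$$}

\pf Let $\Pi$ be the projection of $L^2(\Lambda)$ on the frequencies $|\xi|\le\ell^{A+1}$. Note that $J=\Pi J\Pi$. The event ${\cal G}$ is defined by three conditions.

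(a) $|\psi|\le N$ on $\Lambda\times[0,3\ell^A]$, and $|\sigma_0s_0|\le\ell^{-1/4}$.

(b) The bounds of Lemma 2 hold, with $2\eps$ in place of $\eps$, for all the intervals $[jT,(j+1)T]$ and all the times $\tau,\tau'$ in $[0,3\ell^A]$.

(c) If $\beta=1$ and $h$ is any of $|\psi|^2\psi-2\psi$, $|\psi|^2-1$, and $\psi^2$, the sum of $\|\overline{U_0(-\tau)h(\tau)}\|$ over those intervals that lie in $[0,t]$ is at most $\eps t/T$.

W.h.p. $\sum\sigma_k|s_k|\le\ell^d$, so that $\psi$ and $J$ have derivatives $O(\ell^d)$. Conditions (a) and (b) then follow from union bounds on a grid of mesh $\ell^{-d-1}$. The three functions in (c) are Wick products. By Wick's formula, $\langle\|\overline{U_0(-\tau)h(\tau)}\|^2\rangle$ is at most twice the mean of $|\overline{\ee^{i\tau\Omega}}|^2$ over independent $a,b,k$ of law $\sigma^2$, with $\Omega=(a-b)\cdot(k-b)$, $(b-a)\cdot b$, and $a\cdot b$ respectively. The slab argument of Lemma 2 bounds this by $CT^{-1/4}=C\eps^8$. Hence (c) holds w.h.p. by Markov's inequality.

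On ${\cal G}$ we may replace $W$ by $\Pi W\Pi$ in (\ref{inter}) for $\tau\le2\ell^A$. Indeed, the $n$-th Dyson term of either equation has frequencies at most $2n$ and norm at most $\ell^{An}/n!$. The two series agree for $2n\le\ell^{A+1}$, so the solutions differ by at most $\ee^{-\ell}$, and both have norm at least one. By (\ref{step}) with $b=C|\lambda|TN^2$, the propagator of the truncated equation obeys
\begin{equation}\label{prop}
\|{\cal U}(\tau,\tau')\|\le(1+C\eps)\,\ee^{(g\,\re\lambda+C\eps|\lambda|)(\tau-\tau')},\qquad0\le\tau'\le\tau\le2\ell^A .
\end{equation}
This proves (i).

For (ii), the difficulty is that the initial overlap with $\psi$ is of order $\ell^{-d/2}$, far below the error $\eps$. We show that the error cannot be tuned to cancel it. Fix the $s_k$ with $k\ne0$ so that ${\cal G}$ occurs for some $s_0$, and let $z=\sigma_0s_0$ range over the disc $|z|\le\ell^{-1/4}$. Varying $z$ adds a constant $O(\ell^{-1/4})$ to $\psi$. So the bounds in (a)--(c) and (\ref{prop}) hold on the whole disc, with larger constants.

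Let $y(\tau)=\ee^{-2\lambda\tau}u(\tau)$ and $w(\tau)=U_0(-\tau)(|\psi|^2\psi-2\psi)$. Since $U_0(\tau)\psi(0)=\psi(\tau)$, the overlap $m(z)=(\psi(0),y(t))$ is given by
$$
m(z)=z^\ast+\lambda\int_0^t(w,y)\,d\tau .
$$
Let $\partial$ be a derivative in a unit direction of the $z$ plane. Then
$$
\partial w=U_0(-\tau)\big[2(|\psi|^2-1)\,\partial z+\psi^2\,\partial z^\ast\big],
$$
and both $w$ and $\partial w$ are $O(N^3)$. From (\ref{prop}) and Duhamel's formula, $\|y\|\le C$ and $\|\partial y\|\le CN^{A+1}$. Across an interval of length $T$, $y$ changes by $O(\eps N^{-3})$ and $\partial y$ by $O(\eps N^{A-2})$. Freeze $y$ and $\partial y$ on each complete interval, use (c), and bound the last incomplete interval directly. One obtains
$$
|\partial(m-z^\ast)|\le C\eps N^{2A+1}\le1/2 .
$$
Thus $|m(z)-m(z')|\ge|z-z'|/2$, and the set where $|m|\le\ell^{-d}$ has area $O(\ell^{-2d})$. By (\ref{weights}) the density of $z$ is $O(\ell^d)$. Outside that set $\|u(t)\|\ge\ee^{2t\,\re\lambda}\ell^{-d}/CN$, which completes the proof of Lemma 3.

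\subsection{Fixed coupling}
At fixed $\lambda$ the averaging time $T$ must be fixed too. The bound of Lemma 2(i) then fails in some regions of a large system. The next lemma, proved in Appendices \ref{appA} and \ref{appB}, shows that these regions add little to the gain.

\stmt{Lemma 4}{Fix $r>0$ small enough, and let $\ell^{1/A}\le t\le\ell^A$. Then w.h.p.
$$
\Gamma(\lambda)\le g\,\re\lambda+Cr^{1+1/64}\quad\mbox{for all $\lambda$ with }\re\lambda\ge0,\ |\lambda|\le4r .
$$}

For a positive path integral, $\Gamma$ would be convex and $\Gamma(\lambda)/\lambda$ would increase with $\lambda$. A substitute survives for the mean
$$
{\cal M}(r)=\frac{2}{\pi r}\int_{-\pi/2}^{\pi/2}\Gamma(r\ee^{i\theta})\cos\theta\,d\theta .
$$
The monotonicity of such means is Ahlfors' form of the Phragm\'en--Lindel\"of principle \cite{Ahl}. Bounding Lyapunov exponents from below by subharmonicity is an idea of Herman \cite{Her}. Unitarity on the imaginary axis is used in a similar way in the multivariate Golden--Thompson inequality \cite{SBT}, which was applied to Lyapunov exponents in \cite{LS}.

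\stmt{Lemma 5}{For every realization of $S$ and every $t>0$,

(i) ${\cal M}$ is nondecreasing, and ${\cal M}(0^+)=\|\psi(0)\|^2$;

(ii) if ${\cal M}(r)\ge g-\delta$, and $\Gamma(\lambda)\le g\,\re\lambda+\delta r$ for $\re\lambda\ge0$ and $|\lambda|\le4r$, then the set of real $\lambda\in[r/2,2r]$ with $\Gamma(\lambda)<g\lambda-\sqrt\delta\,r$ has measure at most $Cr\,\ee^{-c/\sqrt\delta}$.}

\pf The vector $\E(t)$ is entire in $\lambda$ and never zero. Hence $\Gamma$ is smooth and subharmonic. It vanishes on the imaginary axis, so two integrations by parts in $\theta$ produce no boundary term and give
$$
\frac{d}{dr}\big(r^3{\cal M}'(r)\big)=\frac{2r^2}{\pi}\int_{-\pi/2}^{\pi/2}(\Delta_\lambda\Gamma)(r\ee^{i\theta})\cos\theta\,d\theta\ge0 .
$$
Since $r^3{\cal M}'\to0$ as $r\to0$, one has ${\cal M}'\ge0$. The value at $0^+$ follows from $\Gamma(\lambda)=\|\psi(0)\|^2\re\lambda+O(|\lambda|^2)$.

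For (ii), consider $w(\lambda)=g\,\re\lambda+\delta-\Gamma(r\lambda)/r$. It is nonnegative and superharmonic on the half disc ${\cal D}$ of radius $4$. The hypothesis on ${\cal M}$ gives $\int w(\ee^{i\theta})\cos\theta\,d\theta\le C\delta$, so $w(\lambda_0)\le C\delta$ at some $\lambda_0=\ee^{i\theta}$ with $|\theta|\le\pi/4$.

Fix a connected open set ${\cal D}'$, relatively compact in ${\cal D}$, which contains this arc and $[1/2,2]$. Let $\nu$ be the restriction of $-\Delta w/2\pi$ to ${\cal D}'$. Then $w$ is the sum of the Green potential of $\nu$ in ${\cal D}$ and of a nonnegative function harmonic in ${\cal D}'$. Evaluation at $\lambda_0$ and Harnack's inequality yield
$$
\nu({\cal D}')\le C_1\delta,\qquad w(\lambda)\le C\delta+\int\ln\frac{8}{|\lambda-z|}\,d\nu(z)\quad(1/2\le\lambda\le2).
$$
The function $|\lambda-z|^{-1/2}$ is integrable on $[1/2,2]$, uniformly in $z$. Jensen's inequality therefore gives $\int_{1/2}^2\exp(w/2C_1\delta)\,d\lambda\le C$. Markov's inequality on the set $w>\sqrt\delta$ completes the proof of Lemma 5.

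\section{Determination of $\bm{\Gamma(\lambda)}$ and comparison to $\bm{\lambda}$}\label{sec5}
A uniform beam of the same mean intensity has gain $\lambda$. The speckles multiply it by $g$.

\stmt{Theorem 1}{Let $\ell\to\infty$.

(i) There is $r_0>0$ with the following property. Fix $r\in(0,r_0)$ and let $\ell^{1/A}\le t\le\ell^A$. Then w.h.p.
$$
g-\lambda^{1/200}\le\frac{\Gamma(\lambda)}{\lambda}\le g+\lambda^{1/200}.
$$
The upper bound holds for every $\lambda\in[r,2r]$. The lower bound holds for every $\lambda\in[r,2r]$ outside a random set of measure at most $r\exp(-r^{-1/200})$.

(ii) Let $\lambda=\lambda(\ell)>0$ and $t=t(\ell)$ satisfy
\begin{equation}\label{regime}
\lambda\le(\ln\ell)^{-B},\qquad t\le\ell^A,\qquad\lambda t/\ln\ell\to\infty,
\end{equation}
with $B$ as in (\ref{param}). Then $\Gamma(\lambda)/\lambda\to g$ in probability.}

\pf Put $r_1=N^6/t$ and suppose that $r_1\le N^{-B}$. We first show that w.h.p.
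\begin{equation}\label{meanlow}
{\cal M}(r)\ge g-CN^{-5}\qquad\mbox{for all }r\ge r_1 .
\end{equation}
For $\beta\ne1$ this follows from Lemma 5(i), since $\|\psi(0)\|^2$ has mean one and variance $O(\ell^{-d})$. For $\beta=1$, apply Lemma 3(ii) at $\lambda=r_1\ee^{i\theta}$. By Fubini's theorem and Markov's inequality, w.h.p.
$$
\Gamma(r_1\ee^{i\theta})\ge r_1\big(2\cos\theta-(d+1)N^{-5}\big)
$$
outside a set of angles of measure $\ell^{-1/2}$. On that set $\Gamma\ge0$. This gives (\ref{meanlow}) at $r=r_1$, and Lemma 5(i) extends it to larger $r$.

In case (i), $r_1\le\min(r,N^{-B})$ for large $\ell$. Lemma 4 gives the upper bound. Together with (\ref{meanlow}), it also gives the hypotheses of Lemma 5(ii) with $\delta=Cr^{1/64}$. The lower bound follows for small $r_0$, because $1/128>1/200$.

In case (ii), Lemma 3(i) gives the upper bound. If $\beta=1$ and $\lambda t\le N^6$, Lemma 3(ii) gives the lower bound. In the other cases ${\cal M}(\lambda)\ge g-CN^{-5}$ w.h.p., by (\ref{meanlow}) or directly by Lemma 5(i). Apply Lemma 5(ii) with $r=\lambda$ and $\delta=CN^{-5}$. W.h.p. one has $\Gamma(\lambda')\ge(g-o(1))\lambda'$ for all $\lambda'\in[\lambda/2,2\lambda]$ outside a set of measure $\lambda\ee^{-N^2}$.

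It remains to see that $\lambda$ itself is not exceptional. For this we resample the total power of the beam. Let $M\le C\ell^d$ be the number of beamlets, $\rho=M^{-1}\sum|s_k|^2$, and $\rho'$ an independent copy of $\rho$. The vector $s'=(\rho'/\rho)^{1/2}s$ has the same law as $s$. Its gain at coupling $\lambda$ equals the gain of $s$ at coupling $\lambda'=\lambda\rho'/\rho$. Now $\rho,\rho'\to1$ in probability, and the conditional density of $\lambda'$ given $s$ is at most $C\rho\sqrt M/\lambda$. Since $\sqrt M\ee^{-N^2}\to0$, w.h.p. $\lambda'$ avoids the exceptional set. This completes the proof of Theorem 1.

\section{Determination of the output wave and comparison to $\bm{S^\ast}$}\label{sec6}
Let $\beta=1$ and assume (\ref{regime}). We work on ${\cal G}$ with the truncated equation, and again put $y=\ee^{-2\lambda\tau}u$. We begin by showing that only conjugate waves can keep the maximal gain over one gain length $1/\lambda$.

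Condition (b) gives $0\le X\le1+C\eps$. Comparing propagators interval by interval with (\ref{step}) and Lemma 2(ii), one finds that over a time at most $1/\lambda$ the propagator of $y$ differs by $O(\eps)$ from that of
\begin{equation}\label{eff}
\dot{\tilde y}=\lambda(X(\tau)-1)\tilde y .
\end{equation}
Call $f$ {\it $\eta$-slow} if it has only frequencies $|p|\le\eta\lambda$, where $\eta\le1$. The space (\ref{conj}) is the image of the $\eta$-slow functions under $U_0(\tau)J(\tau)$. On these functions $K=1+O(\eps)$, and Lemma 2(iii) gives
\begin{equation}\label{slow}
J^\dag Jf=f+O(\eps)\|f\|,\qquad
\|J(\tau)f-J(\tau')f\|^2\le C(\eta\lambda|\tau-\tau'|+\eps)\|f\|^2 .
\end{equation}
Faster envelopes lose coherence. If $I$ has length $1/\lambda$ and $|p|\ge\eta\lambda$, then
\begin{equation}\label{decoh}
\lambda\int_I|\Theta(\tau,p)|^2d\tau\le\sum_{a,b}\sigma_a^2\sigma_b^2\Big|{\rm sinc}\frac{(a-b)\cdot p}{2\lambda}\Big|\le1-c\eta^2,
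\end{equation}
where ${\rm sinc}\,x=\sin x/x$. Indeed, by (\ref{slab}) the pairs with $|(a-b)\cdot p|\ge c|p|$ carry at least half of the weight.

\stmt{Lemma 6}{For every $\eta\in(0,1]$ there is $\delta>0$ such that the following holds for large $\ell$ and $\tau_0\le t$. If $\|y(\tau_0+1/\lambda)\|\ge(1-\delta)\|y(\tau_0)\|$, then $\|y(\tau_0)-J(\tau_0)f\|\le\eta\|y(\tau_0)\|$ for some $\eta$-slow $f$.}

\pf Normalize $y_0=y(\tau_0)$, let $I=[\tau_0,\tau_0+1/\lambda]$, and solve (\ref{eff}) from $y_0$. We may assume $\eps\le\delta$. The equation for $\|\tilde y\|^2$ and the inequality $(1-X)^2\le1-X+C\eps$ give $\lambda\int_I\|(1-X)\tilde y\|^2d\tau\le C\delta$. Hence $\tilde y=y_0+O(\sqrt\delta)$ on $I$, and
$$
\lambda\int_I\|(1-X(\tau))y_0\|^2d\tau\le C\delta .
$$
This has two consequences. First, for some $\tau_1\in I$ one has $y_0=J(\tau_1)f_1+O(\sqrt\delta)$, where $f_1=J(\tau_1)^\dag y_0$ has norm at most $1+C\eps$. Second, $\lambda\int_I\|J(\tau)^\dag y_0\|^2d\tau\ge1-C\sqrt\delta$. By Lemma 2(iii) they imply
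$$
\lambda\int_I\|\Theta(\tau-\tau_1,D)f_1\|^2d\tau\ge1-C\sqrt\delta .
$$
Let $f$ be the $\eta_1$-slow part of $f_1$. Then (\ref{decoh}) gives $\|f_1-f\|\le C\delta^{1/4}/\eta_1$, and (\ref{slow}) gives
$$
\|y_0-J(\tau_0)f\|\le C(\delta^{1/4}/\eta_1+\sqrt{\eta_1}).
$$
Choosing $\eta_1\le\eta$ small, and then $\delta$, completes the proof of Lemma 6.

\stmt{Theorem 2}{Let $\beta=1$, assume (\ref{regime}), and fix $\eta>0$. The following limits hold in probability.

(i) $t^{-1}\int_0^tF_\eta(\tau)\,d\tau\to1$.

(ii) If $\lambda t\le(\ln\ell)^A$, then $F_\eta(t)\to1$.

(iii) If $\lambda\ell$ stays bounded, then
$$
\frac{|(S^\ast(t),\E(t))|}{\|S(t)\|\,\|\E(t)\|}\to1 .
$$}

\pf Take $\tau_0\in[0,1/\lambda)$, put $\tau_n=\tau_0+n/\lambda$ and $y_n=y(\tau_n)$, and let $n_\ast$ be the last index with $\tau_n\le t$. By (\ref{prop}), $\|y_0\|\le C$ and $\|y_{n+1}\|\le(1+C\eps)\|y_n\|$. By Theorem 1(ii), w.h.p. $\|y_{n_\ast}\|\ge c\|y(t)\|\ge\ee^{-o(n_\ast)}$. So $\|y_{n+1}\|\ge(1-o(1))\|y_n\|$ for all but $o(n_\ast)$ indices. At those indices Lemma 6 gives
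\begin{equation}\label{goodn}
y_n=J(\tau_n)f+o(\|y_n\|)\quad\mbox{with an $o(1)$-slow $f$.}
\end{equation}
All this is uniform in $\tau_0$, and integration over $\tau_0$ proves (i).

For (ii) and (iii), choose $\tau_0$ so that $\tau_{n_\ast}=t$. We must show that the property (\ref{goodn}) is not lost before the end. To this end we construct an envelope that evolves by a normal operator.

Let $\chi$ be the projection on the $c_0$-slow functions, with $c_0$ small. In case (iii) take $c_0<2\pi/\sup(\lambda\ell)$, so that $\chi$ keeps only $p=0$. For $|p|\le c_0\lambda$, the function
$$
z\mapsto K(p)\,\lambda\int_0^\infty\ee^{-\lambda z\tau}\Theta(\tau,p)\,d\tau
=K(p)\sum_k\frac{\sigma_k^2}{z+i(k\cdot p+|p|^2/2)/\lambda}
$$
is within $O(c_0)$ of $1/z$ on the disc $|z-1|\le1/2$. By Rouch\'e's theorem it equals one at a unique point $z(p)$ of the disc, and $z(0)=1$. Taking absolute values and using (\ref{decoh}), one gets $1\le1/\re z(p)-c|p|^2/\lambda^2$. The multiplier ${\cal R}=\ee^{z(D)-1}$ therefore satisfies
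\begin{equation}\label{R}
\ee^{-1/2}\le|{\cal R}(p)|\le1-c|p|^2/\lambda^2 .
\end{equation}
Define
$$
{\cal A}(\tau)=\lambda\int_0^{N/\lambda}\ee^{-\lambda z(D)\tau'}\chi J(\tau+\tau')^\dag\,d\tau',\qquad e_n={\cal A}(\tau_n)y_n .
$$
Then $\|{\cal A}\|\le3$ and $\dot{\cal A}=\lambda z(D){\cal A}-\lambda\chi J^\dag+O(\lambda\eps)$. Lemma 2(iii) and the choice of $z(p)$ give ${\cal A}J=\chi+O(\eps)$. Along (\ref{eff}), the derivative of ${\cal A}\tilde y$ is thus $\lambda(z(D)-1){\cal A}\tilde y+O(\lambda\eps)\|\tilde y\|$. It follows that
\begin{equation}\label{env}
e_{n+1}={\cal R}e_n+O(\eps)\|y_n\| .
\end{equation}
Moreover, if Lemma 6 applies at $\tau_n$ with a parameter $\eta'\le c_0$, then $e_n=f+O(\eta'+\eps)\|y_n\|$. For fixed $\eta'$ this gives
\begin{equation}\label{recon}
y_n=J(\tau_n)e_n+O(\eta')\|y_n\|,\qquad\|e_n\|=(1+O(\eta'))\|y_n\| .
\end{equation}
In particular there is a fixed $\delta_0>0$ such that $\|y_{n+1}\|\ge(1-\delta_0)\|y_n\|$ implies $\|y_n\|\le2\|e_n\|$.

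Put $\varrho(e)=\|{\cal R}e\|/\|e\|$. Choose an index $n_1\le n_\ast/2$ at which (\ref{goodn}) holds. We claim that, uniformly for $n_1\le n\le n_\ast$,
\begin{equation}\label{induct}
\|y_n\|\le4\|e_n\|,\qquad\varrho(e_n)\ge1-o(1).
\end{equation}
This holds at $n_1$, since $z(p)\to1$ as $|p|/\lambda\to0$. Assume it at $n$. Then $\|e_{n+1}\|\ge(1-o(1))\|e_n\|$ by (\ref{env}). Either $\|y_{n+1}\|<(1-\delta_0)\|y_n\|$ or $\|y_n\|\le2\|e_n\|$, and in both cases $\|y_{n+1}\|\le4\|e_{n+1}\|$. Since ${\cal R}$ is normal, the Schwarz inequality gives $\varrho({\cal R}e)\ge\varrho(e)$. Hence $\varrho(e_{n+1})\ge\varrho(e_n)-C\eps$. In case (ii) these losses add up to $O(\eps N^A)=o(1)$. In case (iii), $\varrho$ is identically one. This proves (\ref{induct}).

Now fix a small $\eta'$, the corresponding $\delta$ of Lemma 6, and an integer $k$ with $(1-\delta)^k<1/13$. By (\ref{env}) and (\ref{induct}),
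$$
\|y_{n_\ast}\|\ge\|e_{n_\ast}\|/3\ge\|y_{n_\ast-k}\|/13 .
$$
So Lemma 6 applies, and (\ref{recon}) holds, at some $n\in[n_\ast-k,n_\ast)$. By (\ref{R}) and (\ref{induct}), $e_n=f+o(\|e_n\|)$ with an $o(1)$-slow $f$. By (\ref{slow}), the vector $J(\tau_n)f$ is stationary for (\ref{eff}) over $k$ gain lengths, and equal to $J(t)f$, up to $o(\|f\|)$. By (\ref{prop}), the remainder in (\ref{recon}) grows by a factor at most $1+o(1)$. Therefore
$$
y(t)=J(t)f+(O(\eta')+o(1))\|y_n\|,\qquad\|J(t)f\|=(1+O(\eta'))\|y_n\| .
$$
As $\eta'$ is arbitrary, $F_\eta(t)\to1$. In case (iii) $f$ is constant, which completes the proof of Theorem 2.

\section{Summary and perspectives}\label{sec7}
We have determined the typical behavior of the diffractive amplifier (\ref{model}) at small coupling. With matched diffraction the gain is twice that of a uniform beam, and a plane wave is turned into the conjugate of the laser field. With unmatched diffraction the speckles do not change the gain to leading order. In the regime (\ref{regime}), a seed of size $\ee^{-G}$ thus reaches order one, where the linear model breaks down, at the length $(1+o(1))G/g\lambda$.

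The divergence of the moments has no counterpart in this behavior. Since $\mu_{x,t}\ge\sigma_0^2t$, the thresholds of \cite{MCL} are all far exceeded when $\lambda t\gg\ell^d$, and both theorems cover such lengths.

Three questions are left open. We have not removed the exceptional set of couplings in Theorem 1(i). We have proved the reversal of the wavefront only under (\ref{regime}); at fixed coupling one would have to show that recently crossed hot spots seldom carry most of the energy. Finally, a phase-conjugate mirror of high reflectivity depletes the laser, and it would be interesting to extend Theorem 2 to that nonlinear problem. No attempt was made to optimize the exponents.

\appendix
\section{On the propagation of coherent states}\label{appA}
In both appendices $T=\lfloor(4r)^{-1/2}\rfloor$ is large and fixed, $\eps=T^{-1/32}$, and $L=T^4$. We take $\re\lambda\ge0$ and $|\lambda|\le T^{-2}$. We work on $L^2(\R^d)$, with $\psi$ extended periodically.

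For $\gamma=(x_0,\xi_0)\in\R^{2d}$ let $\varphi_\gamma(x)=\pi^{-d/4}\ee^{i\xi_0\cdot x-|x-x_0|^2/2}$. These states resolve the identity,
\begin{equation}\label{resol}
f=(2\pi)^{-d}\int(\varphi_\gamma,f)\,\varphi_\gamma\,d\gamma .
\end{equation}
Let $U_j$ be the propagator of (\ref{model}) from $jL$ to $(j+1)L$, and let $\Phi(x,\xi)=(x+L\xi,\xi)$ be the free flow over that time. For $\alpha,\alpha'\in\Z^{2d}$, let $k_j(\alpha',\alpha)$ be the supremum of $|(\varphi_{\gamma'},U_j\varphi_\gamma)|$ over $\gamma\in\alpha+[0,1]^{2d}$ and $\gamma'\in\alpha'+[0,1]^{2d}$.

\stmt{Lemma A1}{There are r.v. $Y_j(\alpha)\ge0$, not depending on $\lambda$, such that

(i) $\PP(Y_j(\alpha)\ne0)\le\ee^{-c/\eps}$;

(ii) adding to $\psi$ a field $h$ of the form (\ref{field}) changes $Y_j(\alpha)$ by at most $C(\int_{jL}^{(j+1)L}\|h\|_\infty^2d\tau)^{1/2}$;

(iii) with $G=L(g\,\re\lambda+C\eps T^{-2})$,
$$
k_j(\alpha',\alpha)\le C\exp\big(G+L^5Y_j(\alpha)^2-L^{-7}|\alpha'-\Phi\alpha|\big).
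$$}

\pf For $\alpha=(x_0,\xi_0)$, a Galilean transformation reduces the problem to $j=0$ and $\alpha=0$, with the field $\psi(x+x_0+\tau\xi_0,jL+\tau)$. We keep the names $\psi$ and $W$. The new $W(\tau)$ is conjugate to the old $W(jL+\tau)$ by a fixed deterministic unitary, so Lemma 2(i) still applies.

Let $\Pi$ be the operator obtained by restricting the integral (\ref{resol}) to $|\gamma|\le L^6$. Then $0\le\Pi\le1$ and ${\rm tr}\,\Pi^2\le CL^{12d}$. With $\nu=1/[32(12d+7)]$, put
$$
\omega(\tau)=\sup_{x\in\R^d,\ |x'|\le2}\big(|\psi(x+ix',\tau)|-(1+|x|)^\nu\big)_+ .
$$
Divide $[0,L]$ into intervals of length $T$. Define $Y$ as the largest value, over these intervals, of the two quantities
$$
\big(\|\Pi\overline W\Pi\|^{1/2}-\sqrt{g+\eps}\,\big)_+,\qquad\big((\overline{\omega^2})^{1/2}-T^{1/8}\big)_+ .
$$

The quantity $\|\Pi\overline W\Pi\|^{1/2}$ is a seminorm in $\psi$, bounded by $(\overline{\|\psi\|_\infty^2})^{1/2}$. Also $|h(x+ix')|\le\ee^{|x'|}\|h\|_\infty$, because $h$ has frequencies in the unit ball. This proves (ii).

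On a complex strip of fixed width, $\psi$ is analytic and Gaussian with bounded variance. The mean value inequality and Jensen's inequality give $\langle\exp(c\sup|\psi|^2)\rangle\le2$, where the supremum is over $|x'|\le2$ and $x$ in any unit cube. Summing the resulting tail bounds over cubes gives $\langle\ee^{c\omega^2}\rangle\le C$. By Jensen's inequality the same holds for $\overline{\omega^2}$. Together with Lemma 2(i), this proves (i).

For (iii) we first derive a crude bound, by Ovsyannikov's method of shrinking weights. For $w=(w_1,w_2)\in\R^{2d}$ put
$$
E_w=\ee^{w_1\cdot x+w_2\cdot D},\qquad[f]_\theta=\sup_{|w|\le\theta}\|E_wf\| .
$$
The product $E_wE_{w'}$ equals $E_{w+w'}$ up to a phase. Writing $(\varphi_\gamma,f)=(E_{-w}\varphi_\gamma,E_wf)$, one finds for $\theta\le1$
\begin{equation}\label{decay}
|(\varphi_\gamma,f)|\le C\ee^{-\theta|\gamma|}[f]_\theta .
\end{equation}
Let $V$ be the trigonometric polynomial $|\psi(\cdot,\tau)|^2$. Then $W(\tau)=V(x+\tau D)$, and
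$$
E_wW(\tau)E_{-w}=V\big(x+\tau D+i(\tau w_1-w_2)\big).
$$
If $|w|\le1/L$ and $\tau\le L$, the imaginary shift is at most $2$. On that strip $|V|\le2\omega^2+2(1+|x|)^{2\nu}$. Since $2\nu\le1/2$ and $|b|\le\delta^{-1}(\ee^{\delta b}+\ee^{-\delta b})$ for real $b$, one gets
\begin{equation}\label{ovs}
[W(\tau)f]_{\theta-\delta}\le\big(2\omega(\tau)^2+C\sqrt{L/\delta}\,\big)[f]_\theta,\qquad0<\delta<\theta\le1/L .
\end{equation}
Let $u$ solve (\ref{inter}) with $u(0)=\varphi_\gamma$, $\gamma\in[0,1]^{2d}$. Apply (\ref{ovs}) $n$ times, with $\delta=1/2Ln$, to the $n$-th Dyson term. Since $\int_0^L\omega^2d\tau\le2L(T^{1/4}+Y^2)$, this yields for $\tau\le L$
\begin{equation}\label{crude0}
[u(\tau)]_{1/2L}\le C\sum_n\frac1{n!}\Big(2\int_0^L\omega^2d\tau'+CL^2\sqrt n\Big)^n\le\ee^{8LY^2+CL^4}.
\end{equation}
One also has $[U_0(L)f]_{1/4L^2}\le[f]_{1/2L}$. Hence, by (\ref{decay}),
\begin{equation}\label{crude}
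k_0(\alpha',0)\le\exp\big(8LY^2+CL^4-|\alpha'|/4L^2\big).
\end{equation}
This implies (iii) if $Y>\eps$, or if $|\alpha'|\ge L^7$.

It remains to show that $\|u(L)\|\le2\ee^G$ when $Y\le\eps$. The definition of $\Pi$ gives $\|(1+|x+\tau D|)\Pi\|\le CL^{12d+7}$. By H\"older's inequality and the choice of $\nu$,
$$
\|W(\tau)\Pi\|\le2\omega(\tau)^2+CT^{1/4}.
$$
On each interval $\overline{\omega^2}\le4T^{1/4}$ and $\|\Pi\overline W\Pi\|\le g+C\eps$. So (\ref{step}) applies to $\Pi W\Pi$ with $b=CT^{-3/4}$. The corresponding propagator has norm at most $\ee^G$ over $[0,L]$, and at most $\ee^L$ over any subinterval. The error made in this truncation is
$$
(W-\Pi W\Pi)u=(1-\Pi)Wu+\Pi W(1-\Pi)u .
$$
By (\ref{resol}) and (\ref{decay}), $\|(1-\Pi)f\|\le\ee^{-L^5/8}[f]_{1/4L}$. With (\ref{ovs}) and (\ref{crude0}), the time integral of the norm of the error is at most $\exp(CL^4-L^5/8)$. Duhamel's formula gives $\|u(L)\|\le\ee^G+1$, which completes the proof of Lemma A1.

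\section{Summation over the paths}\label{appB}
Distant blocks are not independent, since the whole field is determined by $\psi(\cdot,0)$. We use the following estimate instead. In the notation of \cite{MCL}, it bounds $\mu_{x,t}$.

\stmt{Lemma B1}{Let $h$ be given by (\ref{field}) with coefficients $h_k$ in place of $s_k$. For every time interval $I$,
$$
\int_I\|h(\tau)\|_\infty^2\,d\tau\le C\big(|I|^{1/2}+|I|\ell^{-1/2}\big)\sum_k|h_k|^2 .
$$}

\pf By subdivision we may assume $|I|\le\ell$. By (\ref{weights}) we may replace $\sigma_k^2$ by $\ell^{-d}$ on the cube $[-1,1]^d$. The covariance $\ell^{-d}\sum_k\ee^{i(k\cdot x-\beta|k|^2\tau/2)}$ is then a product of $d$ bounded factors. Van der Corput's estimate (\cite{Tit}, Theorem 5.9) bounds an exponential sum of length $O(\ell)$, whose phase has constant second derivative $\kappa$, by $C(\ell|\kappa|^{1/2}+|\kappa|^{-1/2})$. Here $|\kappa|$ is proportional to $|\tau|/\ell^2$, so the covariance is $O(|\tau|^{-1/2})$ for $|\tau|\le\ell$, uniformly in $x$. By Schur's test, the covariance operator along any measurable path $x(\cdot)$ has norm at most $C|I|^{1/2}$ on $L^2(I)$. This is the squared norm of the map $(h_k)\mapsto h(x(\cdot),\cdot)$. Taking the supremum over paths completes the proof of Lemma B1.
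\bigskip

For a sequence $\alpha_0,\alpha_1,\dots$ in $\Z^{2d}$, call ${\cal J}=\sum_j|\alpha_{j+1}-\Phi\alpha_j|$ its {\it cost}.

\stmt{Lemma B2}{Let $\ell^{1/A}\le t\le\ell^A$ and $n=\lceil t/L\rceil$. W.h.p., every path $\alpha_0,\dots,\alpha_n$ with $|\alpha_0|\le d\ell$ satisfies
$$
L^5\sum_{j<n}Y_j(\alpha_j)^2\le n+{\cal J}/2L^7 .
$$}

\pf Consider the scales $m=2^im_0$ with $m_0=L^{14}$, and put $c_m=2/m_0-1/m$. Define
$$
H_m(j,\alpha)=\sup\Big\lbrace\Big(\sum_{i=j}^{j+m-1}Y_i(\alpha_i)^2\Big)^{1/2}-c_m\sqrt{\cal J}\Big\rbrace\ge0,
$$
the supremum being over the paths $\alpha_j,\dots,\alpha_{j+m-1}$ with $\alpha_j=\alpha$. Let $\vartheta_m^2=\sup_{j,\alpha}\langle H_m(j,\alpha)^2\rangle$. By Lemmas A1(ii) and B1, $H_m$ is a Lipschitz function of $(s_k)$ with constant
$$
b_m=C\big(\sqrt{mL}+mL/\sqrt\ell\,\big)^{1/2}\le Cm .
$$
By Gaussian concentration \cite{Led}, a $b$-Lipschitz function of $(s_k)$ exceeds its mean, or its median, by $v$ with probability at most $\ee^{-v^2/b^2}$. We will also use that $|\alpha_{j+i}-\Phi^i\alpha_j|\le m^2{\cal J}$ for $i\le m$.

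At the first scale, this last inequality gives
$$
H_{m_0}(j,\alpha)\le\sum_{i<m_0}\ \sup_{\gamma\in\Z^{2d}}\big(Y_{j+i}(\Phi^i\alpha+\gamma)-m_0^{-3}|\gamma|^{1/2}\big)_+ .
$$
Each $Y$ has median zero and Lipschitz constant at most $L$. With Lemma A1(i), this gives $\PP(Y>v)\le\ee^{-c/2\eps}\ee^{-v^2/2L^2}$. Summing over $\gamma$, one finds $\vartheta_{m_0}\le m_0^C\ee^{-c/4\eps}\le1$ for large $T$.

To pass from $m$ to $2m$, let
$$
H'=\sup_{\gamma\in\Z^{2d}}\big(H_m(j+m,\Phi^m\alpha+\gamma)-m^{-3}|\gamma|^{1/2}\big)_+ .
$$
Split a path into halves and use the triangle inequality in $\R^2$. Since $c_m+m^{-2}\le c_{2m}$, one obtains
$$
H_{2m}(j,\alpha)^2\le H_m(j,\alpha)^2+H'^2 .
$$
A union bound over $\gamma$ gives $\PP(H'>\vartheta_m+v)\le m^C\ee^{-v^2/b_m^2}$. Hence $\langle H'^2\rangle^{1/2}\le\vartheta_m+Cb_m\sqrt{\ln m}$, and
$$
\frac{\vartheta_{2m}}{\sqrt{2m}}\le\frac{\vartheta_m}{\sqrt m}+C\Big[\Big(\frac Lm\Big)^{1/4}+\frac{L^{1/2}}{\ell^{1/4}}\Big]\sqrt{\ln m}.
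$$
Over the scales $m_0\le m\le2\ell^A$, the increments add up to at most $CL^{-13/4}\sqrt{\ln L}+o(1)$. Thus $\vartheta_m\le L^{-3}\sqrt m$ on these scales.

Take the scale $m\in[n,2n)$. Then $m/b_m^2\ge\ell^c$, so w.h.p. $H_m(0,\alpha_0)\le2L^{-3}\sqrt m$ for all $|\alpha_0|\le d\ell$. Any path can be prolonged at no cost. Therefore
$$
\sum_{j<n}Y_j(\alpha_j)^2\le16L^{-6}n+8m_0^{-2}{\cal J},
$$
which completes the proof of Lemma B2.
\bigskip

\noindent{\it Proof of Lemma 4.} Periodization, $f\mapsto\sum_{j\in\Z^d}f(\cdot+\ell j)$, maps Schwartz solutions on $\R^d$ to solutions on $\Lambda$. The initial condition $1$ is a fixed multiple of the periodization of $\int_{[0,\ell]^d}\varphi_{(x_0,0)}dx_0$, and the periodization of every $\varphi_\gamma$ is bounded by $C$. Insert (\ref{resol}) after each of the $n$ blocks. By Lemmas A1 and B2, w.h.p. and for all the $\lambda$ considered,
$$
\|\E(t)\|\le\|\E(nL)\|\le C\ell^d\sup_{|\alpha_0|\le d\ell}\ \sum_{\alpha_1,\dots,\alpha_n}\ \prod_{j<n}k_j(\alpha_{j+1},\alpha_j)
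\le C\ell^d\big(CL^{14d}\ee^G\big)^n .
$$
Hence $\Gamma(\lambda)\le g\,\re\lambda+C\eps T^{-2}+CL^{-1}\ln L+o(1)$. Since $L^{-1}\ln L\le\eps T^{-2}\le Cr^{1+1/64}$, this completes the proof of Lemma 4.

\end{document}
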